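# A problem of Erdős on graphs without independent sets of type $\omega_1\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős asked in 1987 whether every graph on $\omega_1^2$ without an independent set of order type $\omega_1\omega$ contains every graph of order at most $\aleph_1$ that has neither a $K_4$ nor a $K_{\aleph_0,\aleph_0}$ subgraph. We show in ZFC that the answer is no, even for countable graphs that have no $K_{4,4}$ either. The Proper Forcing Axiom, on the other hand, gives a positive answer for all countable graphs that are locally finite or have finite chromatic number.

## Introduction

For ordinals $\alpha,\beta$ and a graph $G$, write $\alpha\to(\beta,G)^2$ if every graph with vertex set $\alpha$ either has an independent set of order type $\beta$ or contains $G$. Here and below, 'contains' refers to subgraphs that need not be induced, and no order is prescribed on $G$.

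For $\beta=\omega_1\omega$ and finite complete graphs $G$, the basic facts are these.

**Theorem 1.**

(i) *$\omega_1^2\to(\omega_1\omega,K_3)^2$* (Erdős and Hajnal [7]).

(ii) *CH implies $\omega_1^2\not\to(\omega_1\omega,K_4)^2$* (Baumgartner and Hajnal [2]).

(iii) *$\mathrm{MA}_{\aleph_1}$ implies $\omega_1\omega\to(\omega_1\omega,K_n)^2$ for all $n<\omega$* (Baumgartner [1]).

Chen, Garti and Weinert [3] have since weakened the hypothesis in (ii) to $\mathfrak d=\aleph_1$.

In view of (i) and (ii), Erdős first asked whether $\omega_1^2\to(\omega_1\omega,G)^2$ for every $K_4$-free graph $G$ of order at most $\aleph_1$. After Baumgartner had found a counterexample with $G=K_{\aleph_0,\aleph_0}$, he amended the question [6]. It is now Problem 597 in the online collection of Erdős's problems.

> *Let $G$ be a graph of order at most $\aleph_1$ that contains neither $K_4$ nor $K_{\aleph_0,\aleph_0}$. Must $\omega_1^2\to(\omega_1\omega,G)^2$?*

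We answer this in the negative, with no set-theoretic assumption beyond ZFC. We also extend Theorem 1(iii), under a stronger axiom, to a large class of infinite graphs. This extension limits how simple a counterexample in ZFC can be.

## 1. The results

The *shift graph* has as its vertices the pairs $(a,b)$ of natural numbers with $a<b$, and joins $(a,b)$ to $(b,c)$ whenever $a<b<c$.

**Theorem 2.** *There is a graph $H$ on $\omega_1^2$ that has no independent set of type $\omega_1\cdot2+1$ and contains none of the following:*

(i) *the $\aleph_1$-regular tree;*

(ii) *the shift graph;*

(iii) *a certain countable graph $G^*$ that contains neither $K_4$ nor $K_{4,4}$.*

Each of these three graphs satisfies the hypothesis of Erdős's question. For the tree and for $G^*$ this is clear. The shift graph has no triangle. In it, a vertex $(a,b)$ has only finitely many neighbours whose first entry is not $b$. So all the vertices on one side of a $K_{\aleph_0,\aleph_0}$ would have the same second entry, which is impossible.

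Parts (i) and (ii) are elementary. They use only that every edge of $H$ joins a pair of nested intervals, a pattern that also underlies the constructions for Theorem 1(ii); see [3]. They might suggest that the question can be repaired by asking for $G$ to be countable and to omit some finite complete bipartite graph. Part (iii) rules this out for $K_{4,4}$ and all larger ones. Its proof rests on Moore's oscillation theorem [8].

Of our three examples, the first is bipartite but uncountable. The other two are countable, but have infinite chromatic number and vertices of infinite degree. Our second theorem shows that these features cannot be avoided in ZFC, provided that the Proper Forcing Axiom PFA is consistent.

**Theorem 3.** *Assume PFA. Then $\omega_1\omega\to(\omega_1\omega,G)^2$ for every countable graph $G$ that has a homomorphism to a locally finite graph. In particular, this holds whenever $G$ is countable and is either locally finite or of finite chromatic number.*

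As Theorem 3 covers $K_{\aleph_0,\aleph_0}$, it also shows that Baumgartner's counterexample to the original question needs a hypothesis beyond ZFC.

Erdős also asked separately about finite $G$. By Theorem 1(iii) there is no finite counterexample in ZFC. We do not decide here whether the finite case is provable in ZFC. Nor do we know whether some countable graph without a $4$-cycle is a counterexample in ZFC.

## 2. The counterexamples

We begin by stating what we need from Moore [8]. He defines functions $e_\xi\colon\xi\to\omega$ for $\xi<\omega_1$, and finite sets $L(\eta,\xi)\subseteq\eta$ for $0<\eta\le\xi<\omega_1$, the *lower traces*. Here $L(\eta,\xi)$ is empty exactly when $\eta=\xi$.

For $0<\eta<\xi$, let $\operatorname{osc}(\eta,\xi)$ be the number of $\zeta\in L(\eta,\xi)$ that have an immediate predecessor $\zeta^-$ in $L(\eta,\xi)$ and satisfy
$$e_\eta(\zeta^-)\le e_\xi(\zeta^-)\quad\text{and}\quad e_\eta(\zeta)>e_\xi(\zeta).$$

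**Lemma 4** (Moore [8]).

(i) *Every $e_\xi$ is finite-to-one. If $\xi\le\xi'$, then $e_\xi$ and $e_{\xi'}$ agree at all but finitely many points of $\xi$.*

(ii) *If $0<\eta\le\delta\le\xi$ and every element of $L(\delta,\xi)$ is less than every element of $L(\eta,\delta)$, then $L(\eta,\xi)=L(\delta,\xi)\cup L(\eta,\delta)$.*

(iii) *If $\delta$ is a limit ordinal, then $\min L(\eta,\delta)$ tends to $\delta$ as $\eta<\delta$ tends to $\delta$.*

(iv) *Let $A,B\subseteq\omega_1$ be uncountable and $0<M<\omega$. Then there are $\eta\in A$ and $\xi_0,\dots,\xi_{M-1}\in B$, all greater than $\eta$, such that $\operatorname{osc}(\eta,\xi_m)=\operatorname{osc}(\eta,\xi_0)+m$ for all $m<M$.*

By (iv), the function $\operatorname{osc}$ meets every residue class on every uncountable rectangle. We shall play this off against the next lemma, whose analogue for the length of minimal walks is well known.

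**Lemma 5.** *For all $\xi\le\xi'<\omega_1$, the numbers $|\operatorname{osc}(\eta,\xi)-\operatorname{osc}(\eta,\xi')|$ with $0<\eta<\xi$ are bounded.*

**Proof.** If not, these numbers tend to infinity along some strictly increasing sequence $\eta_0<\eta_1<\dots$. Let $\delta\le\xi$ be its supremum.

By Lemma 4(i) and (iii), the following holds for all large $k$. The set $L(\eta_k,\delta)$ lies above $L(\delta,\xi)\cup L(\delta,\xi')$, and $e_\xi$ agrees with $e_{\xi'}$ on it. By Lemma 4(ii), it is then a final segment of both $L(\eta_k,\xi)$ and $L(\eta_k,\xi')$, and the remaining parts of these sets are $L(\delta,\xi)$ and $L(\delta,\xi')$.

Every element of $L(\eta_k,\delta)$ other than the least therefore counts towards $\operatorname{osc}(\eta_k,\xi)$ if and only if it counts towards $\operatorname{osc}(\eta_k,\xi')$. So these two numbers differ by at most $|L(\delta,\xi)|+|L(\delta,\xi')|+1$. This bound does not depend on $k$, a contradiction. $\square$

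We can now define $H$. Its vertices are the pairs $(\alpha,\xi)$ with $\alpha<\xi<\omega_1$. Ordered lexicographically, they have type $\omega_1^2$. We call $\alpha$ the *column* of $(\alpha,\xi)$ and $\xi$ its *height*, and think of smaller columns as lying further to the left.

Choose distinct sequences $r_x\in 2^\omega$ for the vertices $x$, and put
$$\rho(x,n):=\sum_{i<n}r_x(i)\,2^i .$$
Join $x=(\alpha,\xi)$ to $y=(\beta,\eta)$ if $\alpha<\beta<\eta<\xi$ and
$$\operatorname{osc}(\eta,\xi)\equiv n\,\rho(x,n)\pmod{n2^n},\qquad\text{where } n=e_\xi(\beta)+1. \tag{1}$$
There are no other edges. Thus the two ends of an edge lie in different columns, and the left one has the greater height.

**Lemma 6.**

(i) *$H$ has no independent set of type $\omega_1\cdot2+1$.*

(ii) *For any two distinct vertices of $H$, their common neighbours to the right of both lie in only finitely many columns.*

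**Proof.** (i) Let $X$ and $Y$ be uncountable subsets of columns $\alpha<\beta$. We claim that $H$ has an $X$–$Y$ edge.

Shrinking $X$, we may assume that all its vertices $x=(\alpha,\xi)$ have $\xi>\beta$, the same value of $n=e_\xi(\beta)+1$, and the same value of $\rho(x,n)$. Apply Lemma 4(iv) with $M=n2^n$, taking for $A$ the set of heights in $Y$ and for $B$ the set of heights in $X$. The numbers $\operatorname{osc}(\eta,\xi_m)$ cover all residues modulo $M$, so one of them satisfies (1). This proves the claim.

An independent set therefore meets at most one column in an uncountable set. Its part to the left of that column is countable. Its part inside that column and its part to the right each have type at most $\omega_1$. If there is no such column, the whole set has type at most $\omega_1$. In either case its type is at most $\omega_1\cdot2$.

(ii) Let the vertices be $x=(\alpha,\xi)$ and $x'=(\alpha',\xi')$, with $\xi\le\xi'$. Let $C$ be a bound given by Lemma 5. By Lemma 4(i), for all but finitely many $\beta<\xi$ we have $e_\xi(\beta)=e_{\xi'}(\beta)$, and $n=e_\xi(\beta)+1$ is so large that $n>C$ and $\rho(x,n)\ne\rho(x',n)$.

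Suppose that $(\beta,\eta)$ is a common neighbour to the right of both vertices. Then $\beta<\eta<\xi$. If $\beta$ is not one of the finitely many exceptions, (1) gives
$$\operatorname{osc}(\eta,\xi)-\operatorname{osc}(\eta,\xi')\equiv n\big(\rho(x,n)-\rho(x',n)\big)\pmod{n2^n}.$$
As $0<|\rho(x,n)-\rho(x',n)|<2^n$, the left-hand side is a non-zero multiple of $n$. This contradicts $n>C$. $\square$

Next we define $G^*$. By a theorem of Erdős [5] there are finite graphs of girth at least $5$ and arbitrarily large chromatic number. Let $D$ be a disjoint union of countably many such graphs whose chromatic numbers are unbounded. Then $D$ has no triangle and no $4$-cycle. All its components are finite, and its chromatic number is infinite.

Start with one copy of $D$, and call it generation $0$. Suppose that $D'$ is a copy of $D$ of generation $n$. For every two vertices $u,v$ from different components of $D'$, add a new copy $D_{uv}$ of $D$, of generation $n+1$, and join all its vertices to both $u$ and $v$. Let $G^*$ be the countable graph obtained after $\omega$ generations.

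**Lemma 7.** *$G^*$ contains neither $K_4$ nor $K_{4,4}$.*

**Proof.** Suppose that $K\subseteq G^*$ is one of these graphs, and let $w$ be a vertex of $K$ of latest generation. This is not generation $0$, as $D$ has no $4$-cycle. So $w$ lies in some $D_{uv}$. For every vertex of $K$ in $D_{uv}$, all its neighbours in $K$ lie in $V(D_{uv})\cup\{u,v\}$.

If $K=K_4$, then $K$ has at most two vertices in $D_{uv}$. It also has at most one of the non-adjacent vertices $u,v$. This is a contradiction.

If $K=K_{4,4}$, then at least two of the four neighbours of $w$ in $K$ lie in $D_{uv}$. Applying the same argument to one of them, we find that at least two vertices on the side of $w$ lie in $D_{uv}$ too. So $D_{uv}$ contains a $4$-cycle, again a contradiction. $\square$

**Proof of Theorem 2.** By Lemmas 6(i) and 7, it remains to show that $H$ contains none of the three graphs.

(i) Given a non-empty subgraph of $H$, pick a vertex $(\alpha,\xi)$ of it with $\alpha$ minimal. All its neighbours $(\beta,\eta)$ in that subgraph satisfy $\beta<\eta<\xi$, so there are only countably many. Hence $H$ has no $\aleph_1$-regular subgraph.

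(ii) Suppose that $H$ contains the shift graph. Colour each triple $a<b<c$ according to whether $(a,b)$ lies to the left or to the right of $(b,c)$. By Ramsey's theorem there is a homogeneous set $a_0<a_1<\dots$. Along the ray $(a_0,a_1),(a_1,a_2),\dots$ the columns then either decrease strictly or increase strictly. In the second case the heights decrease strictly. Both cases are impossible.

(iii) Suppose that $G^*\subseteq H$. Among all the pairs $u,v$ for which $D_{uv}$ is defined, choose one so that the larger of their two columns is minimal. Call this column $\mu$.

Every vertex of $D_{uv}$ is adjacent to both $u$ and $v$, so none lies in column $\mu$. By Lemma 6(ii), those to the right of $\mu$ lie in finitely many columns. Since columns are independent, these vertices induce a subgraph of finite chromatic number. As $D_{uv}$ has infinite chromatic number, infinitely many of its vertices lie to the left of $\mu$.

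The components of $D_{uv}$ are finite, so two of these vertices, $u'$ and $v'$ say, lie in different components. Then $D_{u'v'}$ is defined, and the pair $u',v'$ contradicts the minimality of $\mu$. $\square$

## 3. The positive result

We use only two consequences of PFA.

The first is $\mathfrak p>\aleph_1$. It says that if $\aleph_1$ subsets of a countable set have all their finite intersections infinite, then some infinite set is almost contained in each of them. ('Almost' means up to finitely many elements.) This implies $\mathfrak b>\aleph_1$: any $\aleph_1$ functions $\omega\to\omega$ are eventually dominated by a single function.

The second is Todorcevic's P-ideal dichotomy [10]. Let $\mathcal I$ be an ideal of countable subsets of a set $Y$ that includes all the finite ones. Assume that for any countably many sets in $\mathcal I$, some set in $\mathcal I$ almost contains each of them. Then one of the following holds:

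- there is an uncountable $Z\subseteq Y$ all of whose countable subsets lie in $\mathcal I$;
- $Y$ is a countable union of sets none of which has an infinite subset in $\mathcal I$.

For the rest of the paper, assume PFA, and let $\Gamma$ be a graph on $\omega_1\omega$ with no independent set of type $\omega_1\omega$. An infinite complete graph contains every countable graph, so we may also assume that $\Gamma$ has no infinite clique. We write $N(x)$ for the neighbourhood of $x$ in $\Gamma$. Two sets are *complete* to each other if $\Gamma$ has all the edges between them.

The *columns* of $\Gamma$ are the intervals $[\omega_1 i,\omega_1(i+1))$ with $i<\omega$. A *system* is a sequence $X_0,X_1,\dots$ of uncountable subsets of distinct columns, listed from left to right. A *subsystem* is obtained by passing to a subsequence and replacing its terms by uncountable subsets. The union of a system has type $\omega_1\omega$, so it is not independent.

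**Lemma 8.** *There is a system $(X_i)$ in which every $X_i$ is independent and, for all $i<j$, every vertex of $X_i$ has only countably many neighbours in $X_j$.*

**Proof.** Suppose that the union of every system has a vertex with uncountably many neighbours in each of infinitely many terms of that system. These sets of neighbours form a new system. Iterating, we obtain an infinite clique. So there is a system $(X_i)$ with no such vertex.

Shrink each $X_i$ so that the finite set $\{\,j: N(x)\cap X_j\text{ is uncountable}\,\}$ is the same for all $x\in X_i$. A sufficiently sparse subsequence then has the second property required.

Finally, $\Gamma$ has no infinite clique, so every uncountable set of vertices has an uncountable independent subset, by the Dushnik–Miller theorem [4]. Replace each term by such a subset. $\square$

The properties in Lemma 8 pass to subsystems. We fix such a system and work inside it from now on. By a *pair* $(X,Y)$ we mean two uncountable subsets of distinct terms, with $X$ to the left of $Y$. Thus $N(x)\cap Y$ is countable for every $x\in X$.

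Call a pair $(X,Y)$

- *thin* if every vertex of $X$ has only finitely many neighbours in $Y$;
- *thick* if there is no uncountable $Y'\subseteq Y$ such that $(X,Y')$ is thin;
- *dense* if there is an $X'$–$Y'$ edge for all uncountable $X'\subseteq X$ and $Y'\subseteq Y$.

A thick pair stays thick when we shrink $Y$. A dense pair stays dense when we shrink either set.

Moreover, dense pairs are thick. Indeed, suppose that $(X,Y')$ is thin, and split $Y'$ into infinitely many uncountable sets. Every $x\in X$ has no neighbour in one of these sets, and for uncountably many $x$ it is the same set. So $(X,Y)$ is not dense for any $Y\supseteq Y'$.

**Lemma 9.** *There is a subsystem $(X_i)$ such that, for every $i$ and every uncountable $X\subseteq X_i$, the pair $(X,X_j)$ is thick for all but finitely many $j>i$.*

**Proof.** Suppose not, and consider any subsystem $(X_i)$. Then there are an uncountable $X\subseteq X_i$ for some $i$, an infinite set $J$ of indices greater than $i$, and uncountable sets $Y_j\subseteq X_j$ for $j\in J$, such that every $(X,Y_j)$ is thin.

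Split each $Y_j$ into uncountable sets $Y_{j,k}$ with $k<\omega$. For $x\in X$ choose $f_x\colon J\to\omega$ so that $x$ has no neighbour in $Y_{j,k}$ whenever $k\ge f_x(j)$. Let $g$ eventually dominate all the $f_x$. There are an uncountable $X'\subseteq X$ and some $j_0$ such that $f_x(j)\le g(j)$ for all $x\in X'$ and all $j\in J$ above $j_0$. For these $j$, the sets $Y_{j,g(j)}$ form a subsystem that lies to the right of $X'$ and sends no edge to $X'$.

Repeat the argument in that subsystem, and continue for $\omega$ steps. The sets $X'$ we obtain are independent and have no edges between them. They form a system with an independent union, a contradiction. $\square$

The next lemma adapts Todorcevic's method for proving partition relations on $\omega_1$ from forcing axioms [9, 10].

**Lemma 10.** *Let $(X,Y)$ be a thick pair. Then there are an uncountable $Y'\subseteq Y$, an integer $k\ge1$, and an uncountable family $\mathcal F$ of disjoint $k$-subsets of $X$, such that every $y\in Y'$ has a neighbour in all but countably many $F\in\mathcal F$.*

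**Proof.** Let $\mathcal I$ consist of the countable sets $S\subseteq Y$ such that $S\cap N(x)$ is finite for every $x\in X$. We first check that the P-ideal dichotomy applies to $\mathcal I$.

Let $S_0,S_1,\ldots\in\mathcal I$ be given, each with a fixed enumeration. For $x\in X$ choose $f_x(n)$ so that $S_n\cap N(x)$ lies among the first $f_x(n)$ elements of $S_n$. Let $g$ eventually dominate all the $f_x$, and delete the first $g(n)$ elements from each $S_n$. The union of the remaining sets lies in $\mathcal I$ and almost contains every $S_n$.

Suppose that $Z\subseteq Y$ is uncountable and all its countable subsets lie in $\mathcal I$. For each $x\in X$, the countable set $Z\cap N(x)$ then lies in $\mathcal I$, and hence is finite. This makes $(X,Z)$ thin, contrary to our assumption. By the dichotomy, therefore, some uncountable $Z\subseteq Y$ has no infinite subset in $\mathcal I$. In particular, only finitely many vertices of $Z$ have no neighbour in $X$. Delete them from $Z$.

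We claim that every countable $S\subseteq Z$ is covered by finitely many sets $N(x)$ with $x\in X$. As every vertex of $S$ has a neighbour in $X$, it suffices to cover almost all of $S$. If this were impossible, all finite intersections of the sets $S\smallsetminus N(x)$ would be infinite. By $\mathfrak p>\aleph_1$, some infinite subset of $S$ would be almost contained in each of them. This subset would lie in $\mathcal I$, a contradiction.

Enumerate $Z$ as $(z_\eta)_{\eta<\omega_1}$. For each $\xi<\omega_1$ choose a finite set $F_\xi\subseteq X$ that contains a neighbour of every $z_\eta$ with $\eta<\xi$. By the $\Delta$-system lemma, there is an uncountable $I\subseteq\omega_1$ such that the sets $F_\xi$ with $\xi\in I$ have the same size and any two of them meet in the same set $R$.

Only countably many vertices of $Z$ have a neighbour in $R$. Let $Y'$ be the set of all the others. If $z_\eta\in Y'$, then $z_\eta$ has a neighbour in $F_\xi\smallsetminus R$ for every $\xi\in I$ above $\eta$. So $\mathcal F:=\{\,F_\xi\smallsetminus R:\xi\in I\,\}$ is as required. $\square$

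**Lemma 11.** *Let $(X,Y)$ be a thick pair.*

(i) *There is a dense pair $(X'',Y'')$ with $X''\subseteq X$ and $Y''\subseteq Y$.*

(ii) *There is an uncountable $Y'\subseteq Y$ every infinite subset of which has an infinite subset that is complete to some uncountable subset of $X$.*

**Proof.** Let $Y'$, $k$ and $\mathcal F$ be given by Lemma 10.

(i) Suppose there is no such dense pair. The first elements of the sets in $\mathcal F$ form an uncountable subset of $X$. We can therefore shrink $\mathcal F$ and $Y'$, keeping both uncountable, so that no first element has a neighbour in $Y'$. Do the same for the second elements, and so on. After $k$ steps, some vertex of $Y'$ has no neighbour in uncountably many $F\in\mathcal F$. This contradicts Lemma 10.

(ii) Let $S\subseteq Y'$ be countably infinite, and let $\mathcal U$ be a non-principal ultrafilter on $S$. All but countably many $F\in\mathcal F$ contain a neighbour of every vertex of $S$. Each such $F$ is finite, so it has an element $x$ with $N(x)\cap S\in\mathcal U$. As the sets $F$ are disjoint, there are uncountably many such $x$.

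By $\mathfrak p>\aleph_1$, some infinite $S'\subseteq S$ is almost contained in $N(x)$ for all these $x$. For uncountably many of them, the finite set $S'\smallsetminus N(x)$ is the same. Deleting this set from $S'$ gives the desired subset. $\square$

**Proof of Theorem 3.** Let $G$ be a countable graph with a homomorphism to a locally finite graph $Q$. We may assume that $Q$ is countable. Adding vertices and edges if necessary, we may also assume that it is infinite and connected. It suffices to find disjoint infinite sets $A_q\subseteq V(\Gamma)$, one for each vertex $q$ of $Q$, such that $A_p$ is complete to $A_q$ whenever $pq\in E(Q)$.

Fix a vertex of $Q$, and let $L_n$ be the finite set of vertices at distance $n$ from it. Enumerate $V(Q)$ by listing these sets in the order
$$L_0,\ L_2,\ L_1,\ L_4,\ L_3,\ L_6,\ L_5,\ \dots,$$
each in an arbitrary internal order. Write $p<q$ if $p$ precedes $q$ in this enumeration. Let $(X_i)$ be a system as in Lemma 9.

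We first choose uncountable sets $Y_q$, subsets of distinct terms of this system and placed from left to right in the order $<$, such that
$$(Y_p,Y_q)\text{ is dense whenever } pq\in E(Q)\text{ and } p<q. \tag{2}$$

Consider the vertices $q$ in the order $<$. When we come to $q$, its finitely many neighbours $p<q$ already have provisional sets $Y_p$. By Lemma 9 there is a term $X_j$, to the right of all those used so far, such that $(Y_p,X_j)$ is thick for each of these $p$. Start with $Y_q:=X_j$. For these $p$ in turn, use Lemma 11(i) to shrink $Y_p$ and $Y_q$ so that $(Y_p,Y_q)$ becomes dense. The pairs still waiting for their turn remain thick, because only their second set has been shrunk. Pairs that were already dense remain dense.

Since $Q$ is locally finite, each set is shrunk only finitely often. The final sets are therefore uncountable, and they satisfy (2).

We now choose the sets $A_q\subseteq Y_q$. This time we go through the distance classes in the order
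$$L_1,\ L_0,\ L_3,\ L_2,\ L_5,\ L_4,\ \dots,$$
and through each class in the reverse of its internal order. If $pq\in E(Q)$ and $p<q$, then either $p$ and $q$ lie in the same class, or $p\in L_m$ and $q\in L_{m\pm1}$ for an even $m$. In both cases, $q$ is now treated before $p$.

When we come to $q$, let $p_1,\dots,p_t$ be its neighbours with $p_i<q$. None of them has been treated yet. The pairs $(Y_{p_i},Y_q)$ are dense, and hence thick. Applying Lemma 11(ii) to them one after another, we find an uncountable $Y'\subseteq Y_q$ that has the property stated there for every $Y_{p_i}$.

Take a countably infinite subset of $Y'$ and thin it out $t$ times, using this property for $Y_{p_1},\dots,Y_{p_t}$. We obtain an infinite set $A_q\subseteq Y_q$ that is complete to an uncountable subset of each $Y_{p_i}$. Replace each $Y_{p_i}$ by that subset. This preserves (2), and once more each set is shrunk only finitely often.

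The sets $A_q$ lie in distinct columns, so they are disjoint. If $pq\in E(Q)$ and $p<q$, then $A_p$ was chosen inside a set that had already been made complete to $A_q$. So $A_p$ is complete to $A_q$, and $\Gamma$ contains $G$. $\square$
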